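\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lp}[1]{\mathrm L^{#1}(d\mu)}

\begin{document}

\title[$\varphi$-entropies: a short proof of improved kinetic decay]{$\varphi$-entropies: a short proof of the improved decay for the kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolbeault and Li proved that, along the kinetic Fokker-Planck equation with harmonic confinement, a twisted Fisher information attached to the $\varphi_p$-entropy, $1<p<2$, decays at almost every time strictly faster than at the optimal asymptotic rate. We deduce their theorem from Mehler's formula, the Cauchy-Schwarz inequality and the concavity of $w\mapsto w^{2-p}$. The argument uses no Hessian identity, no integration by parts and no time-dependent twist. It gives an explicit rate, and shows that the exceptional times, if there are any, form an arithmetic progression.
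\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\mu=f_\star\,dz$ be the standard Gaussian measure on $\R^d\times\R^d\ni z=(x,v)$, and fix $p\in(1,2)$. The \emph{$\varphi_p$-entropy} of a probability density $g$ with respect to $\mu$ is $\frac1{p-1}\int(g^p-1)\,d\mu$. It measures the relaxation to equilibrium of a solution $f=g\,f_\star$ of the \emph{kinetic Fokker-Planck equation} with harmonic potential, which in terms of $g$ reads
\begin{equation}\label{KFP}
\frac{\partial g}{\partial t}+v\cdot\nabla_xg-x\cdot\nabla_vg=\Delta_vg-v\cdot\nabla_vg\,.
\end{equation}
Set $h:=g^{p/2}$. The entropy production only involves $\nabla_vh$, so one works instead with the \emph{twisted Fisher information}
\[
\mathcal J_\lambda[h]:=\int\big(|\nabla_xh|^2+2\,\lambda\,\nabla_xh\cdot\nabla_vh+|\nabla_vh|^2\big)\,d\mu\,.
\]
By a result of A.~Arnold and J.~Erb~\cite{AE}, $\mathcal J_{1/2}[h]$ and the entropy are $O(e^{-t})$, and this exponent is optimal. The main result of J.~Dolbeault and X.~Li, \cite[Theorem~1.1]{DL}, says that the instantaneous rate is nevertheless better. For a non-stationary solution, it provides a function $\lambda:\R^+\to[1/2,1)$ with $\lambda(0)=\lim_{t\to+\infty}\lambda(t)=1/2$, and a continuous function $\rho$ on $\R^+$ with $\rho>1/2$ a.e., such that, for all $t\ge0$,
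\begin{gather}
\frac d{dt}\,\mathcal J_{\lambda(t)}[h(t)]\le-\,2\,\rho(t)\,\mathcal J_{\lambda(t)}[h(t)]\,,\label{Local}\\
\mathcal J_{\lambda(t)}[h(t)]\le\mathcal J_{1/2}[h_0]\,\exp\Big(-2\int_0^t\rho(s)\,ds\Big)\,.\label{Global}
\end{gather}

We shall prove this in a more precise form. With
\[
\omega:=e^{i\pi/3}=\tfrac12+i\,\tfrac{\sqrt3}2\quad\mbox{and}\quad\D:=\nabla_x+\omega\,\nabla_v\,,
\]
we have $|\D h|^2=|\nabla_xh|^2+\nabla_xh\cdot\nabla_vh+|\nabla_vh|^2$. Let
\begin{gather*}
J(t):=\mathcal J_{1/2}[h(t)]=\int|\D h(t)|^2\,d\mu\,,\\
R(t):=(p-1)\,(2-p)\int|\nabla_v\log g(t)|^2\,|\D h(t)|^2\,d\mu\,.
\end{gather*}

\begin{theorem}\label{Thm:Main}
Let $p\in(1,2)$ and let $g$ solve~\eqref{KFP} with a nonnegative initial datum $g_0\in\Lp p$ such that $\int g_0\,d\mu=1$ and $g_0\not\equiv1$. Then~\eqref{Local} and~\eqref{Global} hold with
\[
\lambda\equiv\frac12\,,\qquad\rho(0)=\frac12\,,\qquad\rho(t)=\frac12+\frac12\,\min\Big\{t,\frac{R(t)}{J(t)}\Big\}\quad\mbox{for }t>0\,.
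\]
The function $\rho$ is continuous on $[0,+\infty)$. It satisfies $\rho(t)>1/2$ for all $t>0$ outside a set which is either empty or an arithmetic progression of step $2\pi/\sqrt3$.
\end{theorem}

For $t>0$, the derivative in~\eqref{Local} is a classical one. At $t=0$, \eqref{Local} only has a meaning if $J(0)<\infty$, and it is then proved for the upper right derivative. The truncation by $t$ only serves to make $\rho$ continuous at~$0$. Positivity and unit mass are the standing conventions of~\cite{DL}, and the condition $g_0\in\Lp p$, that is, finite entropy, can be removed: see Remark~\ref{Rem:Data}.

The method rests on the pointwise estimate
\begin{equation}\label{Key}
e^s\,|\D h(t+s)|^2\le\frac{P_s\big(g(t)^{2-p}\big)}{\big(P_s\,g(t)\big)^{2-p}}\;P_s\big(|\D h(t)|^2\big)\,,
\end{equation}
where $P_s$ is the semigroup of~\eqref{KFP}. It follows from one application of the Cauchy-Schwarz inequality. The quotient is at most~$1$ by Jensen's inequality, which gives the rate $e^{-t}$. The deficit in Jensen's inequality gives the improvement.

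For comparison, the proof in~\cite[Section~3]{DL} differentiates the three terms of $\mathcal J_\lambda$, integrates by parts and diagonalizes a $4\times4$ block matrix of second order terms. It then uses a system of differential inequalities to study the times at which $\nabla_vh\equiv0$. Finally it builds $\lambda$ and $\rho$ separately near these times and away from them, and glues the pieces. Here the first step is replaced by~\eqref{Key}, the second one amounts to taking an imaginary part, and the third one disappears.

\medskip We end this introduction with the origin of the ingredients. Twisted gradients belong to the theory of hypocoercivity~\cite{V}, and the idea of building the twist from eigenvectors of the drift matrix is that of~\cite{AE}. Further sharp estimates based on this matrix can be found in~\cite{AEW1,AEW2,ASS}. Commuting a gradient with Mehler's formula and then applying the Cauchy-Schwarz inequality is the classical semigroup proof of the Gaussian logarithmic Sobolev inequality: see~\cite{L,BGL}. It corresponds to $p=1$, for which the quotient in~\eqref{Key} equals~$1$. Pointwise bounds on twisted gradients, without this quotient, were obtained by F.~Baudoin~\cite{B} and P.~Monmarch\'e~\cite{M} by extending the Bakry-Emery calculus~\cite{BE}. Differentiating such bounds at $s=0$ is customary in that theory.

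For non-degenerate diffusions, a remainder analogous to $R$ underlies the refined inequalities of~\cite{AD,BG}, and $R$ itself could also be extracted from the second order computations of~\cite{DL,M}. That the entropy may have horizontal tangents at equally spaced times is observed in~\cite{AAS}. Our contribution is to read the improvement off~\eqref{Key}, to notice that $\lambda$ need not vary, and to locate the exceptional times of an arbitrary solution, a question left open in~\cite[Section~3.3]{DL}. We are not aware of a proof of the theorem of Dolbeault and Li other than the original one, and we use no result of~\cite{DL}.

\section{A review of results on the Gaussian semigroup}\label{Sec:Review}

This section collects standard facts on the explicit solution of~\eqref{KFP}.

\subsection{Mehler's formula and commutation}

Equation~\eqref{KFP} can be written as $\partial_tg=\Delta_vg-Bz\cdot\nabla g$ with $B(x,v):=(v,v-x)$. We have $B+B^T=2\,\Pi$, where $\Pi(x,v):=(0,v)$. Let
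\[
A_t:=e^{-tB}\,,\qquad\Sigma_t:=\Id-A_tA_t^T=2\int_0^tA_s\,\Pi\,A_s^T\,ds\,.
\]
Since $\Pi\,\xi=\Pi B^T\xi=0$ forces $\xi=0$, the matrix $\Sigma_t$ is positive definite for $t>0$, that is, $\|A_t\|<1$. The solution of~\eqref{KFP} is $g(t)=P_t\,g_0$, where the semigroup $P_t$ is given by \emph{Mehler's formula}
\begin{equation}\label{Mehler}
P_tu(z)=\int u\big(A_tz+\Sigma_t^{1/2}y\big)\,d\mu(y)=\int k_t(z,y)\,u(y)\,d\mu(y)\,.
\end{equation}
If $G_\Sigma$ denotes the centred Gaussian density with covariance $\Sigma$, then
\begin{equation}\label{Kernel}
k_t(z,y)\,f_\star(y)=G_{\Sigma_t}(y-A_tz)\,,\qquad k_t(z,y)\,f_\star(z)=G_{\Id-A_t^TA_t}(z-A_t^Ty)\,.
\end{equation}
These are the two conditional densities of a jointly Gaussian pair $(Z,Y)$ with marginals $\mu$ and $\mathbb E\,[YZ^T]=A_t$. The second one is the usual Green function of the equation for $f$: see~\cite[Section~1]{H} or~\cite[Section~2]{AE}.

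Let $u\in\Lp1$. By~\eqref{Kernel}, $P_tu(z)$ is smooth in $(t,z)$ for $t>0$, it is positive if $0\le u\not\equiv0$, and $\int P_tu\,d\mu=\int u\,d\mu$. Moreover, $P_t$ is \emph{injective} on $\Lp1$, because the Fourier transform of $f_\star\,P_tu$ at $\xi$ is a Gaussian times $\widehat{f_\star u}(A_t\xi)$. In particular, a solution with $g_0\not\equiv1$ and unit mass is never constant.

As $\omega^2=\omega-1$, we have $B(\xi,\omega\,\xi)=\omega\,(\xi,\omega\,\xi)$ for any $\xi\in\R^d$. Differentiating~\eqref{Mehler} in these directions gives the \emph{commutation relation}
\begin{equation}\label{Comm}
\D P_tu=e^{-\omega t}\,P_t\D u\,.
\end{equation}
It holds for $u\in C_c^\infty$ and hence, by density, whenever $u$ and $\nabla u$ are in $\Lp1$.

\subsection{Regularity in time}

The next lemma only justifies differentiation under the integral sign, a point which is taken for granted in~\cite{DL}. We prove it for completeness.

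\begin{lemma}\label{Lem:Reg}
Under the assumptions of Theorem~\ref{Thm:Main}, $J$ and $R$ are finite and of class $C^1$ on $(0,+\infty)$.
\end{lemma}

\begin{proof}
The positive constants $C$ and $\varepsilon$ below are locally uniform in $t>0$. Since $|y-A_tz|+|z-A_t^Ty|\ge(1-\|A_t\|)\,(|y|+|z|)$, a geometric mean of the two identities in~\eqref{Kernel} gives
\begin{equation}\label{Gauss}
f_\star(z)^{1/p}\,k_t(z,y)\,f_\star(y)^{1-1/p}\le C\,e^{-\varepsilon\,(|y|^2+|z|^2)}\,.
\end{equation}
Let $m:=1+|y|^2+|z|^2$. Any derivative in $(t,z)$ satisfies $|\partial^\alpha k_t|\le C\,m^{|\alpha|}\,k_t$. Hence $|\partial^\alpha g|/g\le C\,\langle m^{|\alpha|}\rangle$, where $\langle\cdot\rangle$ is the average with respect to the probability measure $k_t(z,y)\,g_0(y)\,d\mu(y)/g(t,z)$.

The integrands of $J$ and $R$, and their time derivatives, are linear combinations of finite products $F=g^p\prod_j(\partial^{\alpha_j}g/g)$. With $N=\sum_j|\alpha_j|$, Jensen's inequality and $m\ge1$ give $\prod_j\langle m^{|\alpha_j|}\rangle\le\langle m^N\rangle\le\langle m^N\rangle^p$. By~\eqref{Gauss} and H\"older's inequality,
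\[
f_\star(z)\,|F|\le C\,f_\star(z)\Big(\int m^Nk_t(z,y)\,g_0(y)\,d\mu(y)\Big)^p\le C\,e^{-\varepsilon\,|z|^2}\int g_0^p\,d\mu\,.
\]
We conclude by dominated convergence.
\end{proof}

\section{Improved rates for the kinetic Fokker-Planck equation}\label{Sec:Rates}

From now on, $g$ is as in Theorem~\ref{Thm:Main} and $h=g^{p/2}$.

\subsection{Hypocoercive estimates}

\begin{proposition}\label{Prop:Decay}
For any $t>0$, we have $J(t)\le e^{-t}J(0)$ and
\[
J'(t)+J(t)\le-\,R(t)\,.
\]
\end{proposition}

\begin{proof}
Let $s>0$, and let $t\ge0$ be such that $J(t)<\infty$. At time $t$, the function $\D g=\frac2p\,g^{1-p/2}\,\D h$ is the product of two elements of $\Lp2$, so that~\eqref{Comm} applies. Since $|e^{-\omega s}|^2=e^{-s}$, it yields
\[
e^s\,|\D h(t+s)|^2=\frac{\big|P_s\big(g(t)^{1-p/2}\,\D h(t)\big)\big|^2}{\big(P_s\,g(t)\big)^{2-p}}\,,
\]
and~\eqref{Key} follows by the Cauchy-Schwarz inequality.

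Write the quotient in~\eqref{Key} as $1-\delta_s$, and set
\[
w_s(z,y):=\frac{g\big(t,A_sz+\Sigma_s^{1/2}y\big)}{g(t+s,z)}\,,\qquad\chi(w):=1+(2-p)\,(w-1)-w^{2-p}\,.
\]
By concavity of $w\mapsto w^{2-p}$, we have $\chi\ge0$. By~\eqref{Mehler}, $\int w_s\,d\mu(y)=1$ and
\[
\delta_s=1-\int w_s^{2-p}\,d\mu(y)=\int\chi(w_s)\,d\mu(y)\ge0\,.
\]
As $(1-\delta_s)\,(1+\delta_s)\le1$, we deduce from~\eqref{Key} that
\[
(1+\delta_s)\,e^s\,|\D h(t+s)|^2\le P_s\big(|\D h(t)|^2\big)\,.
\]
An integration with respect to the invariant measure $\mu$ gives
\begin{equation}\label{Deficit}
J(t)-e^sJ(t+s)\ge\iint\chi(w_s)\,|\D h(t+s,z)|^2\,d\mu(y)\,d\mu(z)\ge0\,.
\end{equation}
With $t=0$, this proves the first claim, which is trivial if $J(0)=+\infty$.

Now fix $t>0$ and let $s\to0_+$. We have $A_s=\Id+O(s)$ and $\Sigma_s/s\to2\,\Pi$, hence $\Sigma_s^{1/2}/\sqrt s\to\sqrt2\,\Pi$. Since $g$ is smooth and positive, for each $(z,y)$,
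\[
w_s=1+\sqrt{2s}\;\Pi y\cdot\nabla\log g(t,z)+o(\sqrt s)\,.
\]
From $\chi(1)=\chi'(1)=0$ and $\chi''(1)=(p-1)\,(2-p)$, we get
\[
\frac{\chi(w_s)}s\to(p-1)\,(2-p)\,\big(\Pi y\cdot\nabla\log g(t,z)\big)^2\,.
\]
The integral of this limit with respect to $d\mu(y)$ is $(p-1)\,(2-p)\,|\nabla_v\log g(t,z)|^2$. Dividing~\eqref{Deficit} by $s$ and applying Fatou's lemma, we obtain $-J'(t)-J(t)\ge R(t)$.
\end{proof}

\begin{lemma}\label{Lem:Zeros}
If $R(t_0)=0$ for some $t_0>0$, then, for $s>0$, $R(t_0+s)=0$ if and only if $s$ is an integer multiple of $2\pi/\sqrt3$.
\end{lemma}

\begin{proof}
For a real function $u$, we have $\mathrm{Im}\,\D u=\frac{\sqrt3}2\,\nabla_vu$. In particular, $R(t)=0$ if and only if $\nabla_vg(t)\equiv0$. So $\D g(t_0)=\nabla_xg(t_0)$ is real, and the imaginary part of~\eqref{Comm} reads
\[
\tfrac{\sqrt3}2\,\nabla_vg(t_0+s)=-\,e^{-s/2}\,\sin\big(\tfrac{\sqrt3}2\,s\big)\,P_s\nabla_xg(t_0)\,.
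\]
The last factor is not identically zero, because $g(t_0)$ is not constant and $P_s$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

For $t>0$, $g(t)$ is not constant, so that $J(t)>0$. The function $\rho$ is therefore continuous on $(0,+\infty)$ by Lemma~\ref{Lem:Reg}, and it is continuous at $0$ because $0\le2\,\rho(t)-1\le t$. For $t>0$, we have $\rho(t)>1/2$ unless $R(t)=0$. By Lemma~\ref{Lem:Zeros}, the zeros of $R$, if any, form an arithmetic progression of step $2\pi/\sqrt3$.

Proposition~\ref{Prop:Decay} gives $J'\le-J-R\le-\,2\,\rho\,J$ on $(0,+\infty)$. If $J(0)<\infty$, the bound $J(s)\le e^{-s}J(0)$ gives
\[
\limsup_{s\to0_+}\frac{J(s)-J(0)}s\le-\,J(0)=-\,2\,\rho(0)\,J(0)\,.
\]
This proves~\eqref{Local}. To obtain~\eqref{Global}, integrate $J'/J\le-\,2\,\rho$ over $[s,t]$, use $J(s)\le J(0)$ and let $s\to0_+$.\qed

\begin{remark}\label{Rem:Data}
In~\cite{DL}, the integrability assumption is written as $h_0\in\mathrm L^1\cap\mathrm L^p$. This case is covered, as is any probability density $g_0\not\equiv1$. Indeed, if $J(t_0)<\infty$, the Gaussian Poincar\'e inequality shows that $h(t_0)\in\Lp2$, that is, $g(t_0)\in\Lp p$. Theorem~\ref{Thm:Main} therefore applies whenever $J(0)<\infty$.

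If $J(0)=+\infty$, then~\eqref{Global} is trivial, and~\eqref{Local} only has a meaning at times at which $J$ is finite. If there are such times, let $T$ be their infimum. Starting the above argument from each of them proves~\eqref{Local} at all of them, with $2\,\rho=1+\min\{t-T,R/J\}$ on $(T,+\infty)$ and, for instance, $2\,\rho=1+T-t$ on $[0,T]$. This function is again continuous, and $\rho>1/2$ a.e.
\end{remark}

\subsection{Concluding remarks}

The following two observations are not needed for the theorem. In both, we assume that $J(0)<\infty$.

The two alternatives in Theorem~\ref{Thm:Main} occur, and can be told apart on the initial datum. By~\eqref{Comm} and injectivity, $R(t)=0$ if and only if $\mathrm{Im}\,(e^{-\omega t}\,\D g_0)\equiv0$, that is,
\[
\sin\big(\tfrac{\sqrt3}2\,t\big)\,\nabla_xg_0\equiv\sin\big(\tfrac\pi3-\tfrac{\sqrt3}2\,t\big)\,\nabla_vg_0\,.
\]
Exceptional times thus exist exactly when the vector fields $\nabla_xg_0$ and $\nabla_vg_0$ are linearly dependent over~$\R$.

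In~\cite[Section~3.4]{DL}, the theorem is used to gain an unspecified factor smaller than~$1$ in front of $J(0)\,e^{-t}$ for large times. This gain can be computed. Since $A_t\to0$, \eqref{Mehler} and a density argument show that $P_tu\to\int u\,d\mu$ in $\Lp1$ for any $u\in\Lp1$. Hence $e^t\,|\D h(t)|^2=\frac{p^2}4\,(P_tg_0)^{p-2}\,|P_t\D g_0|^2$ converges in measure. By~\eqref{Key}, it is dominated by $P_t(|\D h_0|^2)$, which converges in $\Lp1$. Therefore
\[
\lim_{t\to+\infty}e^tJ(t)=\frac{p^2}4\,\Big|\int\D g_0\,d\mu\Big|^2\le J(0)\int g_0^{2-p}\,d\mu<J(0)\,,
\]
where the two inequalities are, once more, those of Cauchy-Schwarz and Jensen.

\end{document}
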